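\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}

\title{Six Standard Deviations Suffice\\ for Representations of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the group case of the Matrix Spencer
conjecture, with an explicit constant. If $\rho$ is the left regular
representation of a finite group $G$, then some $\eps\in\{\pm1\}^G$ satisfies
$$\left\|\sum_{g\in G}\eps_g\rho(g)\right\|\leq 6\sqrt{|G|}.$$
With an unspecified constant, this is due to Bandeira and
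B\"olcskei~\cite{BB26} and, independently, Akbas and Sra~\cite{AS26a}.
Our proof minimizes one explicit function over the cube $[-1,1]^G$ and shows, by
the second derivative test, that the minimum is attained at a vertex. It uses
only linear algebra and calculus.
\end{abstract}

\section{Introduction}

Spencer~\cite{Spe85} showed that any $n$ vectors in $[-1,1]^n$ have a signed sum
whose entries are at most $6\sqrt n$ in absolute value. The Matrix Spencer
conjecture, which became a theorem in 2026, is the corresponding statement for
the spectral norm.

\begin{conjecture}[\cite{Zou12,Mek14}; proved in~\cite{AS26b}]\label{conj:ms}
For some absolute constant $C$, all real symmetric $n\times n$ matrices
$A_1,\dots,A_n$ with $\|A_i\|\leq1$ admit signs $\eps_1,\dots,\eps_n$ such that
\[
\left\|\sum_{i=1}^n\eps_iA_i\right\|\leq C\sqrt n.
\]
\end{conjecture}

Random signs can lose a factor $\sqrt{\log n}$, even for diagonal matrices. This
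loss was first removed under assumptions on block size or
rank~\cite{LRR17,HRS22,DJR22,BJM23}. Akbas and Sra~\cite{AS26b} settled the
general case through a Gaussian small-ball estimate (see also~\cite{AS26c}).
Bansal and Kook~\cite{BK26} shortened that proof; their version combines a
matrix Brascamp--Lieb inequality, an interpolation argument, and rounds of
partial coloring. Kathuria~\cite{Kat26} gave a different proof, by a random walk
whose potential comes from free probability.

The case in which the matrices form the regular representation of a finite group
was raised in~\cite{BKMZ24} and solved there for simple groups. Two proofs for
all finite groups preceded the general theorem. Bandeira and
B\"olcskei~\cite{BB26} use the noncommutative Khintchine inequality, intrinsic
freeness~\cite{BBvH23}, and the Gaussian correlation inequality. Akbas and
Sra~\cite{AS26a} use multiscale relative-entropy nets, and cover all
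$C^\ast$-algebras of dimension $O(n)$. Both proofs decompose the representation
into irreducible blocks, bound a Gaussian measure from below, and iterate a
partial coloring theorem. We prove the result with none of these tools.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $\rho$ be its left regular representation.
Then
$$\min_{\eps\in\{\pm1\}^G}\left\|\sum_{g\in G}\eps_g\rho(g)\right\|
\leq 6\sqrt{|G|}.$$
\end{theorem}

The bound is sharp up to the factor $6$, because every column of the signed sum
has Euclidean norm $\sqrt{|G|}$. The same signs work for all finite-dimensional
unitary representations of $G$, as these are direct sums of subrepresentations
of $\rho$.

The proof rests on one observation. An eigenspace of a symmetric matrix stays
fixed under any symmetric perturbation that annihilates it. For general
$n\times n$ matrices, annihilating an $r$-dimensional space means solving about
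$rn$ linear equations, which is far too many. For the regular representation,
$2r$ equations are enough, since the columns of the matrices involved are
translates of just two columns. We can therefore freeze the largest eigenvalues
at essentially the price paid in Spencer's theorem for freezing the largest
coordinates. This step has no analogue for arbitrary matrices, and we do not
obtain a new proof of Conjecture~\ref{conj:ms}.

The remaining ingredients have a history. The barrier $\Tr(uI-A)^{-1}$ is that of
Batson, Spielman, and Srivastava~\cite{BSS12}. Adding $u$ and minimizing over $u$
gives the $\ell_{1/2}$-regularized top eigenvalue of Allen-Zhu, Liao, and
Orecchia~\cite{ALO15}. The closest precedent for our argument is the proof of
Spencer's theorem by Pesenti and Vladu~\cite{PV23}, who walk through the cube
guided by this regularizer; it is applied to matrices in~\cite{LWZ24,Kat26}.
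Freezing the heaviest constraints and choosing a direction by averaging is a
standard device in such walks~\cite{LRR17,BLV22}. We replace the walk by a single
minimization, by adding the concave term $3\sqrt{|G|-\|x\|_2^2}$. Minimizers of
barriers over sections of the cube are also used, for sparsification, by
Friedland~\cite{Fri26}. No result from these papers is needed below.

\medskip

\textbf{Outline and Notation:} Section~\ref{sec:direction} finds a direction in
which the barrier has small second derivative, and Section~\ref{sec:coloring}
deduces Theorem~\ref{thm:main}. Throughout, $n=|G|$ and $(e_g)_{g\in G}$ is the
standard basis of $\RR^G$, so that $\rho(g)e_h=e_{gh}$. For $S\subseteq G$, we
write $\RR^S$ for the space of vectors in $\RR^G$ that vanish outside $S$. The
spectral, Frobenius, and Euclidean norms are $\|\cdot\|$, $\|\cdot\|_F$, and
$\|\cdot\|_2$. For $g\in G$ and $x\in\RR^G$, put
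\[
A_g=\begin{bmatrix}0&\rho(g)\\ \rho(g^{-1})&0\end{bmatrix},
\qquad
A(x)=\sum_{g\in G}x_gA_g.
\]
Each $A_g$ is a symmetric $2n\times2n$ permutation matrix. The eigenvalues of
$A(x)$ are the singular values of $\sum_g x_g\rho(g)$ and their negatives, so
\begin{equation}\label{eq:dilation}
\lambda_{\max}(A(x))=\|A(x)\|=\left\|\sum_{g\in G}x_g\rho(g)\right\|.
\end{equation}

\section{A direction of small curvature over subsets}\label{sec:direction}

This section establishes the one estimate that the proof requires. The trace
in~\eqref{eq:curvature} is half the second derivative of the barrier in the
direction $y$.

\begin{lemma}\label{lemma:direction}
Let $x\in\RR^G$ and $u>\|A(x)\|$, and suppose that $M=(uI-A(x))^{-1}$ satisfies
$\Tr(M^2)=1$. Then every non-empty $S\subseteq G$ supports a unit vector
$y\in\RR^S$ such that, with $Y=A(y)$,
\begin{equation}\label{eq:curvature}
\Tr(MYMYM)\leq\sqrt{\frac{2}{|S|}}.
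\end{equation}
\end{lemma}

We will choose $Y$ to annihilate the eigenvectors on which $M$ is large. The next
lemma counts the equations this imposes, and it is the only place where the group
law matters.

\begin{lemma}\label{lemma:freezing}
Let $x\in\RR^G$, and let $P$ be the orthogonal projection onto a sum of
eigenspaces of $A(x)$. Then the subspace $\{y\in\RR^G: PA(y)=0\}$ has codimension
at most $2\rank P$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:freezing}]
For $h\in G$, let $T_h$ act on $\RR^G\oplus\RR^G$ by $e_g\mapsto e_{gh}$ in each
summand. Left and right multiplication commute, so $T_h$ commutes with every
$A_g$. Since $P$ is a polynomial in $A(x)$, it follows that $T_h$ commutes with
$PA(y)$ for every $y$.

Let $w_1=(e_{\id},0)$ and $w_2=(0,e_{\id})$, where $\id$ is the identity of $G$.
The vectors $T_hw_i$ form the standard basis of $\RR^G\oplus\RR^G$, and
$PA(y)T_hw_i=T_hPA(y)w_i$. Hence
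\[
PA(y)=0\quad\Longleftrightarrow\quad PA(y)w_1=PA(y)w_2=0.
\]
The two vectors on the right depend linearly on $y$ and lie in the range of $P$.
Their vanishing therefore amounts to $2\rank P$ linear equations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:direction}]
Put $k=|S|$ and $\mu=\sqrt{2/k}$. The matrix $M$ is positive definite and has the
same eigenspaces as $A(x)$. Let $P$ be the orthogonal projection onto the sum of
those on which the eigenvalue of $M$ exceeds $\mu$. Put $r=\rank P$ and
$N=(I-P)M$. Then $0\preceq N\preceq\mu I$, and
\begin{equation}\label{eq:mass}
k\Tr(N^2)=k-k\Tr(PM^2)\leq k-kr\mu^2=k-2r.
\end{equation}
The inequality is strict when $r\geq1$, so $k-2r>0$ in all cases. By
Lemma~\ref{lemma:freezing}, the space
\[
W=\{y\in\RR^S: PA(y)=0\}
\]
has dimension $m\geq k-2r>0$.

Take an orthonormal basis $y_1,\dots,y_m$ of $W$. The quadratic form
$y\mapsto\|A(y)N\|_F^2$ is nonnegative, so its trace on $W$ is at most its trace
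on $\RR^S$. As each $A_g$ is orthogonal, \eqref{eq:mass} gives
\[
\sum_{j=1}^m\|A(y_j)N\|_F^2\leq\sum_{g\in S}\|A_gN\|_F^2
=k\Tr(N^2)\leq k-2r\leq m.
\]
Thus some unit vector $y\in W$ has $\|YN\|_F\leq1$, where $Y=A(y)$. We have
$PY=0$ and, by symmetry, $YP=0$, so that $MY=NY$ and $YM=YN$. Consequently
\[
\Tr(MYMYM)=\Tr\big((YN)^\top N\,(YN)\big)\leq\mu\|YN\|_F^2\leq\mu.\qedhere
\]
\end{proof}

\section{A Single Round of Coloring}\label{sec:coloring}

We now add to the barrier a term whose concavity outweighs the curvature in
Lemma~\ref{lemma:direction}, however many coordinates are still fractional. All
the signs are then found at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the set $D=\{(x,u): x\in[-1,1]^G,\ u>\|A(x)\|\}$, consider the continuous
function
\[
F(x,u)=u+\Tr\big((uI-A(x))^{-1}\big)+3\sqrt{n-\|x\|_2^2}.
\]
We have $F(0,\sqrt n)=\sqrt n+2\sqrt n+3\sqrt n=6\sqrt n$.
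By~\eqref{eq:dilation}, $F(x,u)\geq u+(u-\|A(x)\|)^{-1}$. Hence all points of $D$
with $F\leq6\sqrt n$ lie in the compact subset of $D$ on which
$\|A(x)\|+(6\sqrt n)^{-1}\leq u\leq6\sqrt n$, and so $F$ attains its minimum
on~$D$. Fix a minimizer $(x,u)$. Then
\[
\left\|\sum_{g\in G}x_g\rho(g)\right\|=\|A(x)\|<u\leq F(x,u)\leq6\sqrt n,
\]
and it suffices to show that $x\in\{\pm1\}^G$.

Suppose instead that $S=\{g\in G:|x_g|<1\}$ is non-empty. Then the number
\[
s=n-\|x\|_2^2=\sum_{g\in S}(1-x_g^2)
\]
satisfies $0<s\leq|S|$. Let $M=(uI-A(x))^{-1}$. Minimality in $u$ gives
$0=\partial_uF=1-\Tr(M^2)$, so Lemma~\ref{lemma:direction} provides a unit vector
$y\in\RR^S$ for which $Y=A(y)$ satisfies~\eqref{eq:curvature}. For all small
$|t|$, the point $(x+ty,u)$ belongs to $D$, and
\begin{align*}
(uI-A(x+ty))^{-1}&=M+t\,MYM+t^2\,MYMYM+O(t^3),\\
n-\|x+ty\|_2^2&=s-2t\langle x,y\rangle-t^2.
\end{align*}
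It follows that
\[
\frac{d^2}{dt^2}\bigg|_{t=0}F(x+ty,u)
=2\Tr(MYMYM)-\frac{3}{\sqrt s}-\frac{3\langle x,y\rangle^2}{s^{3/2}}
\leq\frac{2\sqrt2-3}{\sqrt{|S|}}<0.
\]
This is impossible at a minimum. Therefore $S$ is empty, and $\eps=x$ is the
required choice of signs.
\end{proof}

\section*{Acknowledgments and use of AI}
The proof and the text of this note were produced by Claude, an AI system. The
sources of the ideas it builds on are named in the introduction.

\end{document}
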